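\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of global regularity\\ for the fractional Euler alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Do, Kiselev, Ryzhik and Tan proved that the one-dimensional Euler alignment system with the kernel $|x|^{-1-\alpha}$, $\alpha\in(0,1)$, has a unique global smooth solution for all smooth periodic data without vacuum. We give a short proof of this theorem that includes the construction of the solution. In mass coordinates, the inverse density solves a scalar nonlocal diffusion equation with no drift and a fixed source. This equation preserves the modulus of continuity $\gamma\log(1+\xi/\ell)$, by one computation valid at all scales. Apart from calculus, we use only Picard's theorem for ordinary differential equations and the Arzel\`a--Ascoli theorem.
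\end{abstract}

\section{Introduction}

\subsubsection*{The Cucker--Smale model and its hydrodynamic form}

In the flocking model of F.~Cucker and S.~Smale~\cite{CS}, each of $N$ agents steers toward the velocities of the others, with a weight $\phi\ge0$ that depends on the distance:
\begin{equation}\label{cs}
\ddot x_i=\frac1N\sum_{j\ne i}\phi(x_j-x_i)(\dot x_j-\dot x_i).
\end{equation}
A large flock with a single velocity at each point is described by a density $\rho$ and a velocity field $u$, see~\cite{HT}. In one dimension, they solve the Euler alignment system
\begin{align}
&\partial_t\rho+\partial_x(\rho u)=0,\label{rho}\\
&\partial_tu+u\partial_xu=\int_\R\phi(y-x)\big(u(y,t)-u(x,t)\big)\rho(y,t)\,dy.\label{u}
\end{align}
For a Lipschitz kernel, the sign of $\partial_xu_0+\phi\star\rho_0$ decides whether the solution stays smooth~\cite{CCTT}.

\subsubsection*{Singular kernels and the earlier proofs}

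We consider the kernel of the fractional Laplacian $\Lambda^\alpha$,
\begin{equation}\label{kernel}
\phi(x)=c_\alpha|x|^{-1-\alpha},\qquad 0<\alpha<1.
\end{equation}
With $\rho$ frozen to a constant, \eqref{u} is the supercritical Burgers equation, which forms shocks~\cite{KNS}. T.~Do, A.~Kiselev, L.~Ryzhik and C.~Tan~\cite{DKRT} discovered that the coupled system does not, if the data are periodic and $\rho_0>0$. The positivity cannot be dropped~\cite{AC}.

The proof in~\cite{DKRT} starts from the fact that $F=(\partial_xu-\Lambda^\alpha\rho)/\rho$ is transported by the flow. The density is bounded using the nonlinear maximum principle of~\cite{CV}. Fractional commutator estimates give a local theory in Sobolev spaces and a continuation criterion. Finally, $\partial_x\rho$ is bounded by the method of A.~Kiselev, F.~Nazarov and A.~Volberg~\cite{KNV}. This step uses a modulus of continuity made of two pieces, a second modulus for $u$, and separate estimates of each term on each piece. Extensions to other forces and kernels are given in~\cite{AR,KT,MTX}.

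R.~Shvydkoy and E.~Tadmor~\cite{ST3} found a shorter derivation of the bound on $\partial_x\rho$, and theirs is the simplest earlier proof known to us. It relies on L.~Silvestre's H\"older regularity theorem for fractional diffusion with a critical drift~\cite{S}, followed by the nonlinear maximum principle. It also needs the density bounds and the Sobolev local theory. The theorem is contained, too, in the recent result of C.~Tan and L.~Xue~\cite{TX} on unidirectional flows in any dimension. Their proof combines the local theory with an endpoint commutator estimate, Moser iteration and two moduli of continuity.

\subsubsection*{The main result}

We give a self-contained proof of Theorem~1.1 of~\cite{DKRT}. It also yields the time-uniform bounds known from~\cite{ST2,ST3}.

\begin{thm}\label{main}
Let $\alpha\in(0,1)$, and let $\rho_0>0$ and $u_0$ be smooth functions on a torus $\T$. Then \eqref{rho}--\eqref{kernel} has exactly one smooth solution on $\T\times[0,\infty)$ with these initial data. Moreover, $\rho$, $1/\rho$ and $\partial_x\rho$ are bounded uniformly in time.
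\end{thm}

To describe the argument, label the particles by mass, and let $X(m,t)$ be the position of the particle $m$. The specific volume $V=\partial_mX=1/\rho$ solves
\begin{equation}\label{introV}
\partial_tV(m)=\int_\R\frac{V(m+z)-V(m)}{\bar V(m,z)^{1+\alpha}}\,\phi(z)\,dz+\psi'(m).
\end{equation}
Here $\bar V(m,z)$ is the average of $V$ between $m$ and $m+z$. The source $\psi'$, which is $F$ in the new variable, does not depend on time.

Three things make the proof short. First, \eqref{introV} has no drift, so the velocity never has to be estimated. Second, the modulus $\omega(\xi)=\gamma\log(1+\xi/\ell)$ keeps its form under shifts:
\[
\omega(\xi+s)-\omega(\xi)=\gamma\log(1+s/R),\qquad R=\ell+\xi.
\]
Thus a breakthrough at a distance $\xi$ involves a single length $R$. The dissipation is at least of order $\omega(\xi)R^{-\alpha}$, and the nonlinearity costs at most a multiple of $\gamma\omega(\xi)R^{-\alpha}$, whatever $\xi$ is. Third, removing the region $|z|\le\eps$ from the integral turns the problem into an ordinary differential equation, and all our estimates survive this truncation. This replaces the Sobolev theory.

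Several ingredients come from earlier work. The plan of bounding the density and then propagating a modulus of small amplitude and logarithmic growth is that of~\cite{DKRT}, and the breakthrough argument is from~\cite{KNV}. S.~Cameron~\cite{Ca} applied the latter to the Muskat equation, whose kernel also depends on difference quotients. The reduction to a first order equation for the trajectories is known for \eqref{cs}, see~\cite{HPZ}, and was carried out by T.~Leslie~\cite{L} for \eqref{rho}--\eqref{u} with locally integrable kernels. Our density bounds are a Lagrangian version of those in~\cite{DKRT,ST2}, and our uniqueness argument is an analog of the comparison principle in~\cite{BKM}. Two further devices are credited where they are used. What we add is the use of \eqref{introV} for this problem, the treatment of all scales at once, and the resulting direct construction.

Section~\ref{sec:2} introduces the mass coordinates and bounds the density. Section~\ref{sec:3} solves the truncated problem, assuming a Lipschitz bound on $V$. Section~\ref{sec:4} proves that bound and Theorem~\ref{main}. We regard functions on $\T$ as periodic functions on $\R$, write $\|\cdot\|$ for the supremum norm in space, and set $\delta_zf(m)=f(m+z)-f(m)$.

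\section{Bounds on the density}\label{sec:2}

If the data have period $L$ and mean density $\kappa$, we replace $\rho$ and $u$ by $\kappa^{-1}\rho(Lx,\tau t)$ and $\tau L^{-1}u(Lx,\tau t)$, with $\tau=L^\alpha/(c_\alpha\kappa)$. We may therefore assume from now on that
\[
\T=\R/\mathbb Z,\qquad\int_\T\rho_0\,dx=1,\qquad\phi(z)=|z|^{-1-\alpha}.
\]
For $f\in C^1(\T)$ and $0<\alpha<1$ we have
\begin{equation}\label{basic}
|\delta_zf|\le\|f'\|\min(|z|,1),\qquad\int_\R\min(|z|,1)\phi(z)\,dz<\infty.
\end{equation}

\subsection{The reformulation in mass coordinates}

We call $X:\R\to\R$ a \emph{configuration} if $W(m)=X(m)-m$ belongs to $C^2(\T)$ and $V=\partial_mX$ is positive. Given a configuration, we set
\[
\bar V(m,z)=\frac{\delta_zX(m)}{z}=\int_0^1V(m+sz)\,ds,\qquad A(m,z)=\bar V(m,z)^{-1-\alpha}.
\]
Let $\Phi(z)=-z\phi(z)/\alpha$, so that $\Phi'=\phi$ on each half-line. For $\eps\ge0$, define
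\begin{align}
N_\eps[X]&=\int_{|z|>\eps}\big(\Phi(\delta_zX)-\Phi(z)\big)\,dz,\label{N}\\
\cL_\eps f&=\int_{|z|>\eps}\phi(\delta_zX)\,\delta_zf\,dz=\int_{|z|>\eps}A\,\delta_zf\,\phi(z)\,dz.\label{L}
\end{align}
Since $\delta_zX=z+\delta_zW$ has the sign of $z$, the integrand in \eqref{N} equals
\begin{equation}\label{g}
g(\bar V)\,\delta_zW\,\phi(z),\qquad\text{where }\ g(v)=\int_0^1(1-s+sv)^{-1-\alpha}\,ds
\end{equation}
is smooth for $v>0$. By \eqref{basic}, the integrand and its derivatives are bounded by multiples of $\min(|z|,1)\phi(z)$, as long as the corresponding derivatives of $V$ are bounded. In particular,
\begin{equation}\label{Nbound}
\|N_\eps[X]\|_{C^n}\le C\big(n,\alpha,\min V,\|V\|_{C^n}\big)\qquad\text{for all }\eps\ge0,\ n\ge0.
\end{equation}
We may also differentiate under the integral sign. This gives $\partial_mN_\eps[X]=\cL_\eps V$ and, if $X$ is smooth in $(m,t)$, $\partial_tN_\eps[X]=\cL_\eps\partial_tX$.

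Let $X_0$ be the inverse of the function $x\mapsto\int_0^x\rho_0(y)\,dy$. It is a smooth configuration, with $V_0=1/\rho_0(X_0)$. We fix the smooth periodic function
\[
\psi=u_0(X_0)-N_0[X_0],
\]
and consider the following problem for a configuration $X(\cdot,t)$:
\begin{equation}\label{X}
\partial_tX=N_\eps[X]+\psi,\qquad X(\cdot,0)=X_0.
\end{equation}

\begin{lem}\label{equiv}
On any time interval $[0,T]$, the formulas
\begin{equation}\label{dict}
u(X(m,t),t)=\partial_tX(m,t),\qquad\rho(X(m,t),t)\,V(m,t)=1
\end{equation}
give a one-to-one correspondence between smooth periodic solutions of \eqref{rho}--\eqref{u} with the data $(\rho_0,u_0)$ and smooth solutions of \eqref{X} with $\eps=0$.
\end{lem}

\begin{proof}
Given a smooth periodic $u$, the first formula and the condition $X(\cdot,0)=X_0$ define a smooth family of configurations. Conversely, such a family defines a smooth periodic $u$, by the inverse function theorem. In either case, for any smooth $\rho$,
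\[
\partial_t\big(\rho(X,t)V\big)=V\,\big(\partial_t\rho+\partial_x(\rho u)\big)(X,t).
\]
Hence \eqref{rho}, with $\rho(\cdot,0)=\rho_0$, is equivalent to the second formula. When it holds, the substitution $y=X(m+z,t)$ gives $\rho\,dy=dz$, and \eqref{u} becomes
\[
\partial_t^2X=\cL_0\partial_tX=\partial_tN_0[X].
\]
Together with $\partial_tX(\cdot,0)=u_0(X_0)$, this is equivalent to $\partial_tX=N_0[X]+\psi$.
\end{proof}

For $\eps>0$, we call \eqref{X} the \emph{truncated problem}. Its solutions are understood to have $V>0$, with $W$ continuously differentiable in time with values in $C^2(\T)$. Differentiating \eqref{X} in $m$, we get
\begin{equation}\label{V}
\partial_tV=\cL_\eps V+\psi'.
\end{equation}

\subsection{The upper and lower bounds}

As $\phi$ is not integrable at the origin, we can fix $d>0$ such that
\[
I:=\int_d^{d+1}\phi(y)\,dy>\|\psi'\|.
\]
We then fix $0<a<\min V_0$ and $b>\max V_0$ such that
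\[
a\,\phi(d)<I-\|\psi'\|,\qquad b\,\phi(d+1)>I+\|\psi'\|.
\]

\begin{lem}\label{bounds}
If $0<\eps\le d/b$, then every solution of \eqref{X} satisfies $a<V<b$.
\end{lem}

\begin{proof}
Otherwise, there is a first time $t>0$ at which $V$ equals $a$ or $b$ at some point $m$. At this time, choose $r>0$ with $\delta_rX(m)=d$. Since $V\le b$, we have $r\ge d/b\ge\eps$. As $z$ runs over $[r,r+1]$, the variable $y=\delta_zX(m)$ runs over $[d,d+1]$, and $dy=V(m+z)\,dz$. Thus
\[
\int_r^{r+1}\phi(\delta_zX)\,\delta_zV\,dz=I-V(m)\int_r^{r+1}\phi(\delta_zX)\,dz,
\]
and the last integral lies between $\phi(d+1)$ and $\phi(d)$. If $V(m)=a$, then $\delta_zV(m)\ge0$ for all $z$, and \eqref{V} gives
\[
\partial_tV(m)\ge I-a\,\phi(d)-\|\psi'\|>0.
\]
If $V(m)=b$, then $\delta_zV(m)\le0$ for all $z$, and
\[
\partial_tV(m)\le I-b\,\phi(d+1)+\|\psi'\|<0.
\]
Both inequalities contradict the choice of $t$.
\end{proof}

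\section{The well-posedness of the truncated problem}\label{sec:3}

We now solve the truncated problem, and show that one derivative of $V$ controls all the others.

\begin{prop}\label{local}
For $0<\eps\le d/b$, problem \eqref{X} has a unique solution on a maximal interval $[0,T_*)$. Suppose that $\|\partial_mV\|\le M$ on this interval. Then $T_*=\infty$, and for all $k$ and $T$,
\begin{equation}\label{high}
\|W(\cdot,t)\|_{C^k}+\|\partial_tW(\cdot,t)\|_{C^k}\le C,\qquad0\le t\le T.
\end{equation}
The constant depends on $k$, $T$, $M$, $\alpha$ and the data, but not on $\eps$.
\end{prop}

\begin{proof}
Fix $k\ge1$. For $|z|>\eps$, the linear map $W\mapsto\bar V-1=\delta_zW/z$ has norm at most $2/\eps$ on $C^{k+1}(\T)$, and $\phi$ is integrable over this region. By \eqref{g}, the map $W\mapsto N_\eps[X]$ is therefore bounded and Lipschitz in $C^{k+1}(\T)$ on each of the sets
\[
S_K=\{W:\ \|W\|_{C^{k+1}}\le K,\ \ 1+W'\ge1/K\}.
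\]
Picard's theorem gives a unique solution in $C^{k+1}(\T)$ on a maximal interval $[0,T_k)$. If $T_k<\infty$, this solution cannot remain in any one $S_K$. By uniqueness, it is a restriction of the solution for $k=1$, and $T_k\le T_1=T_*$.

We claim that $\|\partial_m^nV\|\le C$ for $n\le k$ and $t<\min(T,T_k)$, with $C$ as in the statement. For $n=0$ and $n=1$, this is given by Lemma~\ref{bounds} and the hypothesis. Let $n\ge2$, and assume the claim for the lower orders. By \eqref{V}, the function $q=\partial_m^nV$ satisfies
\[
\partial_tq-\cL_\eps q=\sum_{j=1}^n\binom nj\int_{|z|>\eps}(\partial_m^jA)\,(\delta_z\partial_m^{n-j}V)\,\phi(z)\,dz+\psi^{(n+1)}.
\]
By \eqref{basic}, the $j$-th integral is bounded by $C\sup|\partial_m^jA|\,\|\partial_m^{n-j+1}V\|$. As $\bar V$ is an average of translates of $V$, the chain rule gives $|\partial_m^jA|\le C$ for $j<n$, and $|\partial_m^nA|\le C(1+\|q\|)$. Thus $\|q\|$ enters the first factor only for $j=n$, and the second only for $j=1$. Since $n\ge2$, we obtain
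\[
|\partial_tq-\cL_\eps q|\le C(1+\|q\|).
\]
We have $\cL_\eps q\le0$ at a maximum of $q$, and $\cL_\eps q\ge0$ at a minimum. Hence the locally Lipschitz function $t\mapsto\|q\|$ satisfies $\frac{d}{dt}\|q\|\le C(1+\|q\|)$ for almost every $t$. Gronwall's inequality proves the claim.

Now \eqref{Nbound} and \eqref{X} bound $\|\partial_tW\|_{C^k}$, and hence also $\|W\|$. So $W$ remains in one set $S_K$ for $t<\min(T,T_k)$. As $T$ is arbitrary, $T_k=\infty$, and \eqref{high} holds.
\end{proof}

\section{The global regularity}\label{sec:4}

\subsection{The modulus of continuity}

Let
\[
\omega(\xi)=\gamma\log(1+\xi/\ell),\qquad\xi\ge0.
\]
The Lipschitz bound required in Proposition~\ref{local} comes from the next lemma.

\begin{lem}\label{key}
There are $\gamma,\ell>0$, depending only on $\alpha$ and the data, such that for $0<\eps\le\min(d/b,\ell)$ the solution of \eqref{X} satisfies
\[
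|V(m_1,t)-V(m_2,t)|\le\omega(|m_1-m_2|)
\]
for all $m_1,m_2\in\R$ and $0\le t<T_*$. In particular, $\|\partial_mV\|\le\gamma/\ell$.
\end{lem}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{equiv}, we need to show that \eqref{X} with $\eps=0$ has a unique global smooth solution.

By Lemma~\ref{key} and Proposition~\ref{local}, the truncated problems have global solutions for small $\eps$, and these obey \eqref{high} uniformly in $\eps$. By the Arzel\`a--Ascoli theorem, along a sequence $\eps\to0$ their periodic parts converge in $C([0,T],C^k(\T))$ for all $k$ and $T$. The limit $X$ satisfies $a\le V\le b$ and $|\partial_mV|\le\gamma/\ell$. By \eqref{basic}, \eqref{g} and dominated convergence,
\[
X(\cdot,t)=X_0+\int_0^t\big(N_0[X(\cdot,s)]+\psi\big)\,ds.
\]
If all $m$-derivatives of $X$ have $j$ continuous time derivatives, then so do those of $N_0[X]$, again by \eqref{basic} and \eqref{g}. The equation then gives $j+1$ time derivatives. Thus $X$ is smooth. The uniform bounds in the theorem follow from $\rho=1/V$ and $\partial_x\rho=-V^{-3}\partial_mV$.

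Let $\tilde X$ be another smooth solution. At a maximum point of the periodic function $X-\tilde X$, we have $\delta_zX\le\delta_z\tilde X$ for all $z$. Both numbers have the sign of $z$, and $\Phi$ increases on each half-line, so $N_0[X]\le N_0[\tilde X]$ at that point. Hence $\max(X-\tilde X)$ does not increase in time, and $X\le\tilde X$. By symmetry, $X=\tilde X$.
\end{proof}

\subsection{The proof of Lemma~\ref{key}}

We set
\[
B=(1+\alpha)a^{-2-\alpha},\qquad c_1=(5b)^{-1-\alpha},\qquad c_2=B\int_\R\log(1+|z|)\phi(z)\,dz,\qquad\gamma=\frac{c_1}{2c_2}.
\]
The integral is finite because $0<\alpha<1$. Next, we take $\ell$ so small that $R_0=\ell e^{b/\gamma}$ satisfies
\begin{equation}\label{ell}
R_0\|V_0'\|\le\gamma,\qquad R_0^{1+\alpha}\|\psi''\|<\frac{c_1\gamma}{2}.
\end{equation}
It suffices to prove, for each $\sigma>0$ and with $\omega_\sigma=\sigma+\omega$, that
\begin{equation}\label{strict}
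V(m_1,t)-V(m_2,t)<\omega_\sigma(\xi),\qquad\xi=|m_1-m_2|.
\end{equation}
If $\ell+\xi\ge R_0$, then $\omega(\xi)\ge b$, and \eqref{strict} holds at all times by Lemma~\ref{bounds}. For the other pairs it holds at $t=0$, since by concavity and \eqref{ell},
\[
\omega(\xi)\ge\xi\omega'(\xi)=\frac{\gamma\xi}{\ell+\xi}\ge\|V_0'\|\xi.
\]

Suppose that \eqref{strict} fails. By periodicity and compactness, there is a first time $t>0$ at which equality holds for some pair $m_1,m_2$. We work at this time, and write
\[
R=\ell+\xi\in[\ell,R_0],\qquad w=V(m_1)-V(m_2)=\omega_\sigma(\xi)>0.
\]
By the choice of $t$, we have $\partial_tV(m_1)-\partial_tV(m_2)\ge0$, and
\begin{equation}\label{obey}
|V(m)-V(m')|\le\omega_\sigma(|m-m'|)\qquad\text{for all }m,m'\in\R.
\end{equation}
We will use two properties of the logarithm, the second being the concavity bound above:
\begin{equation}\label{log}
\omega_\sigma(\xi+s)=w+\gamma\log(1+s/R)\quad\text{for }s\ge0,\qquad\quad\gamma\xi\le Rw.
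\end{equation}
By \eqref{obey}, the function
\[
D(z)=w-\big(V(m_1+z)-V(m_2+z)\big)
\]
is non-negative. We show below that
\begin{equation}\label{est1}
\cL_\eps V(m_1)-\cL_\eps V(m_2)\le-b^{-1-\alpha}\int_{|z|>\eps}D(z)\phi(z)\,dz+c_2\gamma\,wR^{-\alpha},
\end{equation}
and
\begin{equation}\label{est2}
\int_R^{5R}D(z)\,dz\ge Rw.
\end{equation}
As $R\ge\ell\ge\eps$, and $\phi\ge(5R)^{-1-\alpha}$ on $[R,5R]$, the first term on the right of \eqref{est1} is then at most $-c_1wR^{-\alpha}$. For the source, \eqref{log} gives $|\psi'(m_1)-\psi'(m_2)|\le\|\psi''\|Rw/\gamma$. Therefore, by \eqref{V}, \eqref{ell} and the choice of $\gamma$,
\[
\partial_tV(m_1)-\partial_tV(m_2)\le\frac{w}{R^\alpha}\Big(-c_1+c_2\gamma+\frac{R_0^{1+\alpha}\|\psi''\|}{\gamma}\Big)<0.
\]
This contradiction proves \eqref{strict}. It remains to verify \eqref{est1} and \eqref{est2}.

\subsubsection{The variation of the kernel: proof of \eqref{est1}}

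For $i=1,2$, let $P_i=\delta_zV(m_i)$ and $A_i=A(m_i,z)$, so that $D=P_2-P_1$. By \eqref{obey} and \eqref{log},
\begin{align*}
P_1&=V(m_1+z)-V(m_2)-w\le\gamma\log(1+|z|/R),\\
-P_2&=V(m_1)-V(m_2+z)-w\le\gamma\log(1+|z|/R).
\end{align*}
Averaging \eqref{obey} over the pairs $(m_1+sz,m_2+sz)$, $0\le s\le1$, gives $|\bar V(m_1,z)-\bar V(m_2,z)|\le w$. Since $a\le\bar V\le b$, we have
\[
|A_1-A_2|\le Bw,\qquad\min(A_1,A_2)\ge b^{-1-\alpha}.
\]
We now separate the common part of the two kernels, as in the basic coupling of jump processes~\cite{Ch}:
\begin{align*}
A_1P_1-A_2P_2&=-\min(A_1,A_2)\,D+(A_1-A_2)_+P_1+(A_2-A_1)_+(-P_2)\\
&\le-b^{-1-\alpha}D+Bw\,\gamma\log(1+|z|/R).
\end{align*}
Multiply by $\phi(z)$ and integrate over $|z|>\eps$. After the change of variables $z\to Rz$, the last term contributes at most $c_2\gamma wR^{-\alpha}$. This is \eqref{est1}.

\subsubsection{The dissipation bound: proof of \eqref{est2}}

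We use the idea behind the nonlinear lower bounds of~\cite{CTV,CV}: an increment has a small average over a long interval. Since $V=\partial_mX$, we have the identity
\[
\int_R^{5R}\big(V(m_1+z)-V(m_2+z)\big)\,dz=\int_{m_2}^{m_1}\big(V(m+5R)-V(m+R)\big)\,dm.
\]
By \eqref{obey}, \eqref{log} and $\xi\le R$, the right side is at most
\[
\xi\,\omega_\sigma(4R)\le\xi\,\omega_\sigma(\xi+4R)=\xi w+\gamma\xi\log5\le(1+\log5)Rw\le3Rw.
\]
Hence $\int_R^{5R}D\,dz\ge4Rw-3Rw=Rw$. This proves \eqref{est2}, and with it Lemma~\ref{key} and Theorem~\ref{main}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AR} J.~An and L.~Ryzhik, Global well-posedness for the Euler alignment system with mildly singular interactions, arXiv:1901.01636.

\bibitem{AC} V.~Arnaiz and \'A.~Castro, Singularity formation for the fractional Euler-alignment system in 1D, \emph{Trans. Amer. Math. Soc.} 374 (2021), 487--514.

\bibitem{BKM} P.~Biler, G.~Karch and R.~Monneau, Nonlinear diffusion of dislocation density and self-similar solutions, \emph{Comm. Math. Phys.} 294 (2010), 145--168.

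\bibitem{Ca} S.~Cameron, Global well-posedness for the 2D Muskat problem with slope less than 1, arXiv:1704.08401.

\bibitem{CCTT} J.~A.~Carrillo, Y.-P.~Choi, E.~Tadmor and C.~Tan, Critical thresholds in 1D Euler equations with non-local forces, \emph{Math. Models Methods Appl. Sci.} 26 (2016), 185--206.

\bibitem{Ch} M.-F.~Chen, \emph{From Markov Chains to Non-Equilibrium Particle Systems}, 2nd ed., World Scientific, 2004.

\bibitem{CTV} P.~Constantin, A.~Tarfulea and V.~Vicol, Long time dynamics of forced critical SQG, \emph{Comm. Math. Phys.} 335 (2015), 93--141.

\bibitem{CV} P.~Constantin and V.~Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, \emph{Geom. Funct. Anal.} 22 (2012), 1289--1321.

\bibitem{CS} F.~Cucker and S.~Smale, Emergent behavior in flocks, \emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{DKRT} T.~Do, A.~Kiselev, L.~Ryzhik and C.~Tan, Global regularity for the fractional Euler alignment system, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 1--37; arXiv:1701.05155.

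\bibitem{HPZ} S.-Y.~Ha, J.~Park and X.~Zhang, A first-order reduction of the Cucker--Smale model on the real line and its clustering dynamics, \emph{Commun. Math. Sci.} 16 (2018).

\bibitem{HT} S.-Y.~Ha and E.~Tadmor, From particle to kinetic and hydrodynamic descriptions of flocking, \emph{Kinet. Relat. Models} 1 (2008), 415--435.

\bibitem{KNS} A.~Kiselev, F.~Nazarov and R.~Shterenberg, Blow up and regularity for fractal Burgers equation, \emph{Dyn. Partial Differ. Equ.} 5 (2008), 211--240.

\bibitem{KNV} A.~Kiselev, F.~Nazarov and A.~Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, \emph{Invent. Math.} 167 (2007), 445--453.

\bibitem{KT} A.~Kiselev and C.~Tan, Global regularity for 1D Eulerian dynamics with singular interaction forces, arXiv:1707.07296.

\bibitem{L} T.~M.~Leslie, On the Lagrangian trajectories for the one-dimensional Euler alignment model without vacuum velocity, \emph{C. R. Math.} 358 (2020), 421--433.

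\bibitem{MTX} Q.~Miao, C.~Tan and L.~Xue, Global regularity for a 1D Euler-alignment system with misalignment, arXiv:2004.03652.

\bibitem{ST2} R.~Shvydkoy and E.~Tadmor, Eulerian dynamics with a commutator forcing II: Flocking, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 5503--5520.

\bibitem{ST3} R.~Shvydkoy and E.~Tadmor, Eulerian dynamics with a commutator forcing III. Fractional diffusion of order $0<\alpha<1$, \emph{Phys. D} 376/377 (2018), 131--137; arXiv:1706.08246.

\bibitem{S} L.~Silvestre, H\"older estimates for advection fractional-diffusion equations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 11 (2012), 843--855.

\bibitem{TX} C.~Tan and L.~Xue, Global regularity for the unidirectional Euler-alignment system with supercritical dissipation, arXiv:2609.25748.

\end{thebibliography}

\end{document}
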